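\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\rad}{rad}
\numberwithin{equation}{section}

\begin{document}

\title{Cup Products and Normal Subgroups of Profinite Groups of Positive Deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finitely generated profinite group of positive $p$-deficiency, and let $N$ be a finitely generated normal subgroup whose Sylow $p$-subgroup $N_p$ is non-trivial and for which $(G/N)_p$ is infinite. Grunewald, Jaikin-Zapirain, Pinto and Zalesskii proved that $\cd_p(G)=2$, that $\cd_p(N)=\vcd_p(G/N)=1$, and that $N_p$ is cyclic or $(G/N)_p$ is virtually cyclic. We give a short proof, based on one computation with $1$-cochains and two dimension counts. The same computation leads to a direct proof of their companion theorem on Poincar\'e duality groups of dimension $3$.

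\noindent\emph{Mathematics Subject Classification}: 20E18, 20J06.
\end{abstract}

\section{Introduction}

A fibre bundle of compact manifolds gives rise to a finitely generated normal subgroup in the fundamental group of its total space. Hempel and Jaco \cite{HJ} showed that in dimension $3$ the possibilities for such a subgroup and its quotient are very limited, and Hillman \cite{Hi} obtained a corresponding statement for Poincar\'e duality groups. Grunewald, Jaikin-Zapirain, Pinto and Zalesskii \cite{GJPZ} established two profinite theorems of this kind. The first concerns the analogues of closed $3$-manifold groups. Here and below $X_p$ is a Sylow $p$-subgroup of $X$.

\begin{theorem}[{\cite[Theorem 1.2]{GJPZ}}]\label{pd3}
Suppose that the profinite group $G$ is $PD^3$ at $p$, and that $N\trianglelefteq G$ is finitely generated, with $N_p\ne1$ and $(G/N)_p$ infinite. Then, for $k=1$ or $k=2$, the group $N$ is $PD^k$ at $p$ and $G/N$ is virtually $PD^{3-k}$ at $p$.
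\end{theorem}

The second is the principal result of \cite{GJPZ}. It applies to profinite groups presented with more generators than relations, such as the completions of knot groups. Its hypothesis involves the $p$-deficiency $\df_p(G)$, a cohomological upper bound for the deficiency $\df(G)$ which is recalled in Section \ref{secdef}.

\begin{theorem}[{\cite[Theorems 1.4 and 3.8]{GJPZ}}]\label{main}
Suppose that $G$ is a finitely generated profinite group with $\df_p(G)\ge1$; this holds, for instance, if $\df(G)\ge 1$. Suppose that $N\trianglelefteq G$ is finitely generated, with $N_p\ne1$ and $(G/N)_p$ infinite. Then
$$\df_p(G)=1,\qquad \cd_p(G)=2,\qquad \cd_p(N)=1,\qquad \vcd_p(G/N)=1,$$
and $N_p$ is cyclic or $(G/N)_p$ is virtually cyclic.
\end{theorem}

Our purpose is to give a short proof of Theorem \ref{main}. It consists of Lemma \ref{cup} and Section \ref{secmain}. Theorem \ref{pd3} is derived afterwards, in Section \ref{secpd}.

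The closest earlier work is the pro-$p$ case of Theorem \ref{main}, due to Hillman and Schmidt \cite[Theorem 4]{HS}. Using the Hochschild--Serre spectral sequence, they write the partial Euler characteristic of a suitable open subgroup as a sum of three non-negative terms, all of which must vanish. This idea is the basis of our proof too. Their deductions from it use the pro-$p$ hypothesis: in a general profinite group $H^1(-,\F_p)$ need not detect non-triviality, and $H^2(-,\F_p)$ need not detect cohomological dimension. Nor can one replace the groups by their Sylow subgroups, which may be infinitely generated.

The proof in \cite{GJPZ} obtains two of the three terms from the spectral sequence (Proposition 2.13 there). It then treats $\df_p(G)\ge2$ separately and divides into cases according to whether $N_p$ is cyclic. In the non-cyclic case it bounds $\cd_p(N)$ by estimating, through relation modules, the growth of cohomology along chains of open subgroups (Proposition 2.12 and Theorem 3.4 there).

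We simplify these arguments in two ways. First, we prove the three-term inequality by substituting twice into a coboundary equation, with no spectral sequence. Secondly, we take the third term to be the rank of a restriction map on $H^2$, so that all three terms can be bounded below by extending finitely many cohomology classes. A single open subgroup then controls both Sylow subgroups at once. No growth estimates or case distinctions remain, and a finite $N$ needs none of the separate treatment that it receives in \cite{HS}.

\section{Preliminaries}

Subgroups are closed, generation is topological, and ``cyclic'' means procyclic. We fix a prime $p$ and write:
\begin{itemize}
\item $H^i(X)$ for $H^i(X,\F_p)$, where $X$ is a profinite group;
\item $\dim M$ for the length of a $p$-primary abelian group $M$;
\item $h^i(X,M)=\dim H^i(X,M)$ and $h^i(X)=h^i(X,\F_p)$;
\item $\chi_2(X,M)=h^0(X,M)-h^1(X,M)+h^2(X,M)$ and $\chi_2(X)=\chi_2(X,\F_p)$.
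\end{itemize}
The last notation is used only when $M$ and $H^1(X,M)$ are finite.

\subsection{Cohomology of profinite groups}

We use the following textbook facts \cite[Chapter I, \S\S2--4]{Se}. Let $Y$ be a subgroup of $X$.

\begin{itemize}
\item[(F1)] \emph{Continuity.} For a discrete $X$-module $M$ we have $H^i(Y,M)=\varinjlim H^i(U,M)$, where $U$ runs over the open subgroups of $X$ containing $Y$. So finitely many given classes on $Y$ extend to every sufficiently small such $U$. Taking $Y=1$, a class of positive degree on $X$ vanishes on some open subgroup.

\item[(F2)] \emph{Shapiro's lemma.} We have $H^i(X,\Coind_Y^XM)\cong H^i(Y,M)$. If $M$ is an $X$-module, it embeds in $\Coind_Y^XM$, and the induced map in cohomology is restriction to $Y$.

\item[(F3)] \emph{Dimension.} We have $\cd_p(Y)\le\cd_p(X)=\cd_p(X_p)$. Moreover $\cd_p(X)\le n$ if and only if $H^{n+1}(X,M)=0$ for all finite $X$-modules $M$ killed by $p$.

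\item[(F4)] \emph{Pro-$p$ groups.} A non-trivial pro-$p$ group $S$ has $h^1(S)\ge1$, with equality if and only if $S$ is cyclic. It has $\cd_p(S)\le n$ if and only if $H^{n+1}(S)=0$. If $\cd_p(S)<\infty$, then $S$ is torsion-free, hence infinite.
\end{itemize}

\subsection{Deficiency and $p$-deficiency}\label{secdef}

The deficiency $\df(G)$ is the largest value of $d-e$ over the profinite presentations of $G$ with $d$ generators and $e$ relations. For finitely generated $G$, the $p$-deficiency of \cite{GJPZ} is
$$\df_p(G)=\inf_M\left(1-\frac{\chi_2(G,M)}{\dim M}\right),$$
taken over the non-zero finite $p$-primary $G$-modules. Thus $\df_p(G)\ge1$ means that
\begin{equation}\label{hyp}
\chi_2(G,M)\le0\quad\text{for every finite $p$-primary $G$-module $M$.}
\end{equation}
By (F2), this implies $\chi_2(U)\le0$ for every open subgroup $U$ of $G$.

We recall why $\df(G)\le\df_p(G)$. Let $G=F/R$, where $F$ is free profinite of rank $d$ and $R$ is normally generated by $e$ elements. In the five-term sequence
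$$0\to H^1(G,M)\to H^1(F,M)\to\Hom_F(R,M)\to H^2(G,M)\to0$$
we have $h^1(F,M)=(d-1)\dim M+h^0(G,M)$ and $\dim\Hom_F(R,M)\le e\dim M$. Hence $\chi_2(G,M)\le(1-d+e)\dim M$, as required.

\subsection{Cup products in an extension}

The next lemma is a form of the count in the proof of \cite[Theorem 4]{HS}.

\begin{lemma}\label{cup}
Let $U$ be a profinite group with $H^1(U)$ finite, let $L\trianglelefteq U$, and put $Q=U/L$. Assume that restriction $H^1(U)\to H^1(L)$ is onto. Put $a=h^1(L)$ and $b=h^1(Q)$, and let $r$ be the rank of restriction $H^2(U)\to H^2(L)$. Then $h^2(U)\ge ab+h^2(Q)+r$, and
$$\chi_2(U)\ge(a-1)(b-1)+h^2(Q)+r.$$
\end{lemma}

\begin{proof}
Since $H^1(-)=\Hom(-,\F_p)$, we have $h^1(U)=a+b$. So the second inequality follows from the first.

Choose homomorphisms $\phi_1,\dots,\phi_a\colon U\to\F_p$ which restrict to a basis of $H^1(L)$. Suppressing inflation from the notation, consider the linear map
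$$H^2(Q)\oplus H^1(Q)^a\to H^2(U),\qquad (\alpha,\psi_1,\dots,\psi_a)\mapsto\alpha+\sum_j\psi_j\cup\phi_j.$$
Its image restricts to zero on $L$, so it suffices to show that it is injective.

Take an element of the kernel, and represent $\alpha$ by a normalized cocycle $c$ on $Q$. There is a continuous function $f\colon U\to\F_p$ such that
\begin{equation}\label{cob}
f(x)+f(y)-f(xy)=c(xL,yL)+\sum_j\psi_j(xL)\phi_j(y)\qquad(x,y\in U).
\end{equation}

First let $x\in L$. The right side vanishes, so $f(xy)=f(x)+f(y)$. In particular $f|_L$ is a homomorphism. Subtracting a linear combination of the $\phi_j$ from $f$ does not affect (\ref{cob}), so we may assume that $f|_L=0$. Then $f$ factors through $Q$.

Next let $x$ be arbitrary and $y\in L$. Now (\ref{cob}) reads $0=\sum_j\psi_j(xL)\phi_j(y)$. The $\phi_j|_L$ are linearly independent, so every $\psi_j$ is zero. What remains of (\ref{cob}) says that $c$ is the coboundary of a function on $Q$. Hence $\alpha=0$.
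\end{proof}

\section{Normal subgroups when the deficiency is positive}\label{secmain}

We first transfer the inequality to Sylow subgroups. Continuity is used in a similar way, in degree $1$, in \cite[Lemma 2.10]{GJPZ}.

\begin{prop}\label{key}
Let $G$ be a profinite group whose open subgroups all have finite $H^1$. Let $N\trianglelefteq G$ be finitely generated, with $S=N_p\ne1$ and $(G/N)_p$ infinite. Then there are an open subgroup $U$ of $G$ with $H^2(U)\ne0$, and a Sylow $p$-subgroup $T$ of an open subgroup of $G/N$, such that
\begin{equation}\label{ineq}
\chi_2(U)\ge(s_1-1)(t_1-1)+s_2+t_2,
\end{equation}
where $s_i=\min\{h^i(S),2\}$ and $t_i=\min\{h^i(T),2\}$. All three summands are non-negative.
\end{prop}

\begin{proof}
We apply (F1) three times.

Choose an open subgroup $L$ of $N$, containing $S$, with $h^i(L)\ge s_i$ for $i=1,2$. As $L$ is finitely generated, $H^1(L)$ is finite.

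Choose an open subgroup $V$ of $G$, containing $L$, so small that $V\cap N=L$ and that all of $H^1(L)$, as well as $s_2$ independent classes of $H^2(L)$, extend to $V$. Then $V/L\cong VN/N$ is open in $G/N$, so $T=(V/L)_p$ is infinite. By (F4), $s_1,t_1\ge1$.

Choose an open subgroup $U/L$ of $V/L$, containing $T$, with $h^i(U/L)\ge t_i$ for $i=1,2$.

Classes on $L$ which extend to $V$ also extend to $U$. So Lemma \ref{cup} applies, with $a\ge s_1$, $b\ge t_1$, $h^2(Q)\ge t_2$ and $r\ge s_2$. It gives (\ref{ineq}) and $h^2(U)\ge ab>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $S$, $T$ and $U$ from Proposition \ref{key}. Since $\chi_2(U)\le0$, both sides of (\ref{ineq}) are zero, and so is each summand. We read off the following.
\begin{itemize}
\item From $s_2=t_2=0$ we get $\cd_p(S)=\cd_p(T)=1$. Thus $\cd_p(N)=1$ and $\vcd_p(G/N)=1$.
\item From $(s_1-1)(t_1-1)=0$, one of $S$ and $T$ is cyclic. As $T$ is open in a Sylow $p$-subgroup of $G/N$, this is the stated alternative.
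\item From $\chi_2(G,\Coind_U^G\F_p)=\chi_2(U)=0$ we get $\df_p(G)=1$.
\item From $H^2(U)\ne0$ we get $\cd_p(G)\ge2$.
\end{itemize}

It remains to show that $\cd_p(G)\le2$. Let $M$ be a finite $G$-module killed by $p$, and let $\xi\in H^3(G,M)$. By (F1) there is an open subgroup $W$ which acts trivially on $M$ and on which $\xi$ vanishes. Since $\cd_p(S)=1$, the group $S$ is infinite, so $(W\cap N)_p\ne1$. Hence Proposition \ref{key} applies to $W\cap N\trianglelefteq W$, and gives an open subgroup $U'\le W$ with $\chi_2(U')\ge0$.

Embed $M$ in $I=\Coind_{U'}^GM$. By (F2), $\chi_2(G,I)=\chi_2(U')\dim M\ge0$, and $\xi$ lies in the kernel $K$ of $H^3(G,M)\to H^3(G,I)$. The long exact sequence
$$0\to H^0(G,M)\to H^0(G,I)\to\cdots\to H^2(G,I/M)\to K\to0$$
consists of finite groups, and its alternating sum gives
$$\dim K=\chi_2(G,M)+\chi_2(G,I/M)-\chi_2(G,I).$$
By (\ref{hyp}) the right side is at most $0$. Thus $\xi=0$, and (F3) completes the proof.
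\end{proof}

\begin{remark}
The last two paragraphs prove the case we need of the known Euler characteristic criterion for cohomological dimension; compare \cite[Theorem 3.3.16]{NSW} and \cite[Proposition 3.6]{GJPZ}. Note also that finite generation of $N$ was used only to make $H^1(L)$ finite for its open subgroups $L$. The theorem holds under this weaker assumption.
\end{remark}

\section{Poincar\'e duality in dimension 3}\label{secpd}

This section is not needed for Theorem \ref{main}. A profinite group $X$ is of type $p$-$FP_\infty$ if $\Z_p$ has a resolution by finitely generated projective $\Z_p[[X]]$-modules. It is $PD^n$ at $p$ if, in addition, $\cd_p(X)=n$ and $H^i(X,\Z_p[[X]])$ is $\Z_p$ for $i=n$ and zero otherwise.

Let $A$ be a finite graded-commutative $\F_p$-algebra with $A^0=\F_p$. Call $A$ a \emph{Poincar\'e algebra of dimension $n$} if its socle $\{u: uA^{>0}=0\}$ is one-dimensional and lies in degree $n$. Every non-zero homogeneous element has a non-zero multiple in the socle. So this is equivalent to saying that $A^{>n}=0$, that $A^n\cong\F_p$, and that the pairings $A^i\times A^{n-i}\to A^n$ are perfect.

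We use three more standard facts; see \cite{Se}, \cite[\S4]{SW} and \cite[Chapter III]{NSW}.
\begin{itemize}
\item[(F5)] For finite $p$-primary $M$ we have $h^i(X,M)\le h^i(X_p)\dim M$. Indeed, restriction to $X_p$ is injective, and the composition factors of $M$ over $X_p$ are trivial.
\item[(F6)] If $\cd_p(X)<\infty$ and $Y$ is open in $X$, then $X$ is $PD^n$ at $p$ if and only if $Y$ is.
\item[(F7)] If $X$ is $PD^n$ at $p$, then $H^*(U)$ is a Poincar\'e algebra of dimension $n$ for every open subgroup $U$ which acts trivially on $H^n(X,\Z_p[[X]])/p\cong\F_p$.
\end{itemize}

Proposition \ref{key} will show that the open subgroups of $N$ have finite cohomology. From there one could appeal to the extension theorem for duality groups of Schmidt and Wingberg \cite{ScW}; the proof in \cite{GJPZ} uses an earlier form of that theorem together with a theorem of Weigel and Zalesskii \cite{WZ}. We argue directly instead. The first lemma combines the Leray--Hirsch theorem with the familiar socle argument for flat extensions of Gorenstein rings.

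\begin{lemma}\label{LH}
Let $L\trianglelefteq U$ and $Q=U/L$. Suppose that $H^*(U)$ is a Poincar\'e algebra of dimension $n$ and that $H^*(U)\to H^*(L)$ is onto. Then $H^*(L)$ and $H^*(Q)$ are Poincar\'e algebras whose dimensions add up to $n$.
\end{lemma}

\begin{proof}
Choose classes $x_j\in H^{d_j}(U)$ restricting to a basis of $H^*(L)$. For a discrete $Q$-module $M$ killed by $p$, define
$$\theta^i_M\colon\bigoplus_jH^{i-d_j}(Q,M)\to H^i(U,M),\qquad(u_j)\mapsto\sum_ju_j\cup x_j.$$
These maps are natural in $M$ and commute with connecting homomorphisms. If $I=\Coind_1^QB$ for an $\F_p$-space $B$, then $I=\Coind_L^UB$ as a $U$-module. By (F2), $\theta^i_I$ is then the isomorphism $\bigoplus_{d_j=i}B\to B\otimes H^i(L)$ given by our basis.

Every $M$ embeds in such an $I$. Assume that $\theta^{i-1}$ is bijective for all modules, as is trivially the case for $i=0$. The four lemma, applied to the long exact sequences of $0\to M\to I\to I/M\to0$, shows that $\theta^i_M$ is injective. This holds for every module, in particular for $I/M$, so a second application shows that $\theta^i_M$ is surjective.

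Taking $M=\F_p$, we see that $H^*(U)$ is a free $H^*(Q)$-module on the $x_j$. Hence the kernel of restriction to $L$ is $J=H^{>0}(Q)H^*(U)$. Let $u$ lie in the socle of $H^*(Q)$, and let $x\in\sum_j\F_px_j$ restrict to an element of the socle of $H^*(L)$. Then $xH^{>0}(U)\subseteq J$ and $uJ=0$, so $ux$ lies in the socle of $H^*(U)$. By freeness, this embeds the tensor product of the two non-zero socles in the socle of $H^*(U)$, preserving degrees. So both are one-dimensional, and their degrees add up to $n$.
\end{proof}

The finiteness part of the next lemma is the criterion of \cite[Theorem 2.14]{GJPZ}. We prove it with projective covers, as in \cite[\S2]{CS}.

\begin{lemma}\label{rec}
Let $n\in\{1,2\}$. Suppose that $H^*(Y)$ is a Poincar\'e algebra of dimension $n$ for every open subgroup $Y$ of $X$. Suppose also that, for some integer $C\ge1$, we have $h^1(X,M)\le C\dim M$ for all finite $X$-modules $M$ killed by $p$. Then $X$ is $PD^n$ at $p$.
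\end{lemma}

\begin{proof}
By (F1), $h^n(X_p)\le1$ and $H^{n+1}(X_p)=0$. So $\cd_p(X)=n$, and by (F5) the bound $h^i(X,M)\le C\dim M$ holds in all degrees.

Put $\Lambda=\Z_p[[X]]$, and resolve $\Z_p$ by successive projective covers $P_i$. For simple $M$ the differentials of $\Hom_\Lambda(P_\bullet,M)$ vanish, so
$$\dim\Hom_\Lambda(P_i,M)=h^i(X,M)\le\dim\Hom_\Lambda(\Lambda^C,M).$$
Thus each simple module occurs in the product of simple modules $P_i/\rad P_i$ at most as often as in $\Lambda^C/\rad\Lambda^C$. It follows that $\Lambda^C$ maps onto $P_i/\rad P_i$, and hence onto $P_i$. So $X$ is of type $p$-$FP_\infty$.

By Shapiro's lemma, $H^i(X,\F_p[[X]])=\varprojlim H^i(Y)$, the limit being taken over the open subgroups along corestrictions. In degree $n=\cd_p(X)$ the corestrictions are onto \cite[I, \S3.3]{Se}, hence bijective. The formula $\cor(y)\cup z=\cor(y\cup\res z)$ therefore makes corestriction in degree $i$ the transpose of restriction in degree $n-i$. So $H^i(X,\F_p[[X]])$ is dual to $\varinjlim H^{n-i}(Y)=H^{n-i}(1)$. It is $\F_p$ for $i=n$ and zero otherwise.

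Finally, the compact $\Z_p$-modules $D^i=H^i(X,\Lambda)$ fit into exact sequences
$$0\to D^i/pD^i\to H^i(X,\F_p[[X]])\to D^{i+1}[p]\to0.$$
By Nakayama's lemma, $D^i=0$ for $i\ne n$. Also $D^n[p]=0$ and $D^n/pD^n\cong\F_p$, so $D^n\cong\Z_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pd3}]
By (F3) and (F4), $N_p$ is infinite. So by (F6) we may replace $G$ by an open subgroup, and $N$ by its intersection with that subgroup. By (F7) we may thus assume that $H^*(U)$ is a Poincar\'e algebra of dimension $3$ for every open $U\le G$. In particular $\chi_2(U)=1$.

\medskip
\emph{Claim 1. If $L$ is open in $N$, then $H^*(L)$ is finite.}

Proposition \ref{key} gives $h^2(N_p)\le1$, so $h^2(L)\le[N:L]$ by (F2) and (F5). The group $H^1(L)$ is finite because $L$ is finitely generated. By (F1), $h^3(L)\le1$ and $H^i(L)=0$ for $i>3$.

\medskip
\emph{Claim 2. There are $k\in\{1,2\}$ and an open subgroup $Q$ of $G/N$ such that the cohomology of every open subgroup of $N$, respectively of $Q$, is a Poincar\'e algebra of dimension $k$, respectively $3-k$.}

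Let $L$ be open in $N$. By Claim 1 and (F1), all of $H^*(L)$ extends to an open subgroup $V_L$ of $G$ with $V_L\cap N=L$. Apply Lemma \ref{LH} to the open subgroups between $L$ and $V_L$. It shows that $H^*(L)$ is a Poincar\'e algebra of some dimension $k(L)$, and that the cohomology of each open subgroup of $V_L/L$ is a Poincar\'e algebra of dimension $3-k(L)$.

Regarded as open subgroups of $G/N$, any two of the groups $V_L/L$ have open intersection. So $k=k(L)$ does not depend on $L$. Put $Q=V_N/N$. Both $N$ and $Q$ have non-trivial Sylow $p$-subgroups, so by (F1) and (F4) each has an open subgroup with $H^1\ne0$. Hence $k\ge1$ and $3-k\ge1$, which proves the claim.

\medskip
We finish by applying Lemma \ref{rec} to $N$ and to $Q$. The bound on $h^1$ holds for $N$ because $N$ is finitely generated. It holds for $Q$ because $H^1(Q,M)$ embeds in $H^1(V_N,M)$ and $V_N$ is of type $p$-$FP_\infty$. So $N$ is $PD^k$ at $p$ and $Q$ is $PD^{3-k}$ at $p$.
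\end{proof}

\end{document}
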